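\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\title{On minimal 3-folds with $K^3\geq 36$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\OO}{{\mathcal{O}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen--Ding that, on a minimal projective $3$-fold $X$ with $K_X^3\geq 86$, the $m$-canonical map is birational for all $m\geq 5$. The proof only needs $K_X^3\geq 36$. Its main ingredient is a lower bound for the canonical degree of every curve through a very general point.
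\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$. Write $\varphi_m=\varphi_{m,X}$ for the rational map given by $|mK_X|$. By Hacon--McKernan \cite{HM06}, Takayama \cite{Takayama06} and Tsuji \cite{Tsuji06}, each dimension $n$ has a least integer $r_n$ such that $\varphi_m$ is birational on every nonsingular projective $n$-fold of general type as soon as $m\geq r_n$. Bombieri \cite{Bombieri73} showed that $r_2=5$.

The surface bound $m\geq 5$ remains valid for several classes of $3$-folds of general type. Among them are the Gorenstein minimal ones, by Chen--Chen--Zhang \cite{CCZ07}, the irregular ones, by Chen--Chen--Chen--Jiang \cite{CCCJ}, and those of large canonical volume, by Todorov \cite{Todorov}. For the last class, one asks how large the volume has to be. Todorov's threshold $4355^3$ was lowered to $2\times 1917^3$ by Di Biagio \cite{DiBiagio12}, to $12^3$ by Chen \cite{Chen12}, and to $86$ by Chen--Ding \cite[Theorem 1.2]{CD25}.

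Our aim is a simpler proof of the theorem of Chen--Ding. It yields the following stronger statement.

\begin{thm}\label{mainthm}
If $X$ is a minimal projective $3$-fold and $K_X^3\geq 36$, then $\varphi_{m,X}$ is birational onto its image for every $m\geq 5$.
\end{thm}

Chen--Ding first remove the Gorenstein and the irregular $3$-folds by \cite{CCZ07,CCCJ}. They then produce an auxiliary linear system, either from Reid's Riemann--Roch formula or from the work of Chen--Jiang \cite{CJ22} on global $2$-forms. Each possible dimension of its image is treated separately, with two inductions on non-klt centers and a special study of genus two curves of small degree.

We use no auxiliary linear system. Let $\delta^2$ be the least value of $(K_X^2\cdot S)$ among the surfaces $S$ through a very general point. We show that $\delta>12/13$ and that every curve $C$ through such a point satisfies
\begin{equation}\label{key}
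(K_X\cdot C)\geq \min\{\delta,\,6/5\}.
\end{equation}
To prove \eqref{key}, we impose multiplicity along the whole of $C$ rather than at a point. If $C$ has small degree, this takes so small a multiple of $K_X$ that subadjunction forbids $C$ to be a log canonical center. The center is then a surface on which $C$ has positive self-intersection, and the Hodge index theorem gives \eqref{key}. Two cases remain. If $\delta^2\geq 6$, the Angehrn--Siu criterion applies directly. If $\delta^2<6$, then \eqref{key} forces a surface of least degree to move in a fibration, and a Reider-type theorem applies on the fibers. The invariants $q(X)$, $p_g(X)$ and $\chi(\OO_X)$ never appear, and no earlier result on pluricanonical maps of $3$-folds is used.

Several ideas are borrowed. Estimating the degree of a log canonical center by comparison with its own canonical divisor is the method of \cite{HM06,Takayama06,Tsuji06}. Lemma \ref{count} is a standard dimension count; compare \cite[Lemmas 2.6 and 2.7]{Chen14} for fibrations and Nakamaye \cite{Nakamaye} for curves through very general points. Passing from a covering family to a fibration follows the spirit of McKernan \cite{McKernan02} and Todorov \cite{Todorov}. The restriction to two fibers in Proposition \ref{small} is the argument of \cite[Proposition 2.1]{Chen12} and \cite[Lemma 2.1]{CD25}. What we add is Inequality \eqref{key}, valid for all curves through a very general point and not only for log canonical centers, and the reduction of the theorem to it.

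Section \ref{prelim} states the general theorems that we quote. The degree bounds are proved in Section \ref{degrees}, and Theorem \ref{mainthm} is deduced from them in Sections \ref{bir} and \ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Notations and conventions}
As in \cite{CD25}, \emph{minimal} means $\bQ$-factorial and terminal with nef canonical divisor. Varieties, and in particular curves and surfaces, are integral. The geometric genus of a curve $C$ is $g(C)$. An \emph{lc center} of a pair $(X,\Delta)$ is the center of a divisor of discrepancy $-1$, provided that the pair is log canonical at the generic point of this center. Nothing is required at other points.

A linear system $|D|$ \emph{separates} two points if the evaluation map of $H^0(D)$ at these points is onto $\bC^2$. If $|D|$ separates any two distinct points outside a countable union of proper closed subsets, then it gives a birational map.

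Besides the Kawamata--Viehweg vanishing theorem, we use two textbook facts about $\bQ$-Cartier $\bQ$-divisors $A$ and $D$ on a projective $3$-fold, with $A$ nef and big. The Hodge index theorem gives $A^3\,(A\cdot D^2)\leq (A^2\cdot D)^2$. Siu's criterion \cite[Theorem 2.2.15]{La} says that $A-D$ is big if $D$ is nef and $A^3>3(A^2\cdot D)$.

\subsection{Technical preparation}
We quote two criteria for separating points, and the adjunction formula.

\begin{thm}[Angehrn--Siu, Koll\'ar]\label{AS}
Let $Y$ be a nonsingular projective $3$-fold, $L$ a nef and big $\bQ$-divisor whose fractional part has simple normal crossing support, and $y_1\neq y_2$ points of $Y$. Suppose that $c_1,c_2,c_3>0$ satisfy
$$\frac{2}{c_1}+\frac{2\sqrt2}{c_2}+\frac{3\sqrt[3]{2}}{c_3}<1,$$
and that $(L^k\cdot Z)\geq c_k^k$ for $k=1,2,3$ and every $k$-dimensional subvariety $Z$ through $y_1$ or $y_2$. Then $|K_Y+\roundup{L}|$ separates $y_1$ and $y_2$.
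\end{thm}

This is Koll\'ar's form \cite[Theorem 5.9]{Kollar97} of the theorem of \cite{AS95}, applied to the klt pair $(Y,\roundup{L}-L)$ with constants slightly smaller than the $c_k$.

\begin{thm}[Ma\c{s}ek]\label{masek}
Let $F$ be a nonsingular projective surface, $Q$ a nef $\bQ$-divisor, and $y_1\neq y_2$ points outside $\Supp(\roundup{Q}-Q)$. Suppose that $Q^2>(2+\sqrt2)^2$ and that $(Q\cdot C)\geq 2+\sqrt2$ for every curve $C$ through $y_1$ or $y_2$. Then $|K_F+\roundup{Q}|$ separates $y_1$ and $y_2$.
\end{thm}

This is \cite[Section 2, Proposition 4(3)]{Masek99}, where we take $\mu=0$, $\beta_2=1+\sqrt2$ and $\beta_1=\beta_2/(\beta_2-1)$ at both points. See Langer \cite{Langer01} for a sharper result.

\begin{thm}[Adjunction]\label{adj}
Let $X$ be a normal projective $3$-fold and $\Delta$ an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier.
\begin{enumerate}
\item Let $S$ be a surface with coefficient one in $\Delta$. Let $T$ be the minimal resolution of its normalization and $\tau:T\to X$ the induced map. Then
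$$\tau^*(K_X+\Delta)\sim_{\bQ}K_T+\Gamma$$
with $\Gamma$ effective. If $(X,\Delta)$ is log canonical at the generic point of a curve $C\subset S$, then each curve of $T$ mapping onto $C$ has coefficient at most one in $\Gamma$.
\item If a curve $C$ is an lc center of $(X,\Delta)$, then $((K_X+\Delta)\cdot C)\geq 2g(C)-2$.
\end{enumerate}
\end{thm}

Part (1) is the usual adjunction with Shokurov's different \cite[Section 4.1]{Kollar13}. The different is effective on the normalization, and $\Gamma$ is effective by the negativity lemma, since $K_T$ is relatively nef. Part (2) is Kawamata's subadjunction \cite{Kawamata97}, in the form given by Fujino--Hashizume \cite[Theorem 1.2]{FH23}: on the normalization of $C$, the pullback of $K_X+\Delta$ is the sum of the canonical divisor, an effective divisor and a nef divisor.

\section{The canonical degrees of moving subvarieties}\label{degrees}

From now on $X$ is a minimal projective $3$-fold, $K=K_X$ is a fixed canonical divisor, and $K^3\geq 36$.

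\subsection{Set-up for moving subvarieties}\label{setup}
We recall the standard way to put a subvariety through a very general point into a covering family. The curves and surfaces of $X$ form an open subset of the Hilbert scheme. By resolving generic members and using noetherian induction, we divide this set into countably many nonsingular locally closed subvarieties $H$ with the following property. There are a smooth projective morphism $W_H\to H$ and a morphism $\psi_H:W_H\to X$ which maps the fiber over each $b\in H$ birationally onto the subvariety with Hilbert point $b$.

By generic smoothness, $\psi_H$ is smooth over the complement of a proper closed subset $\Lambda_H\subset X$. (If $\psi_H$ is not dominant, $\Lambda_H$ is the closure of its image.) Fix an effective $\bQ$-divisor $E_0$ with $K-E_0$ ample, and put
$$\Lambda=\Sing X\cup\Supp E_0\cup\bigcup_H\Lambda_H.$$
We call a curve or a surface of $X$ \emph{moving} if it is not contained in $\Lambda$. Note that a surface containing a moving curve is moving.

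Let $Z$ be moving, of codimension $c$, with Hilbert point $0\in H$. Then $\psi_H$ is smooth at a general point of the fiber over $0$. Restrict the family to a nonsingular locally closed subvariety $B\subset H$ of dimension $c$ which passes through $0$ with general tangent space. We obtain a nonsingular $3$-fold $W$ and morphisms
\begin{equation}\label{family}
B\xleftarrow{\ h\ }W\xrightarrow{\ \psi\ }X
\end{equation}
such that:
\begin{enumerate}
\item[(a)] $h$ is smooth and projective, and $\psi$ maps its fibers $W_b$ birationally onto pairwise distinct subvarieties of $X$;
\item[(b)] $\psi(W_0)=Z$, and $\psi$ is \'etale at the generic point of $W_0$.
\end{enumerate}

As $X$ is terminal, $K_W\sim_{\bQ}\psi^*K+R$ with $R$ effective, and $W_0\not\subset\Supp R$ by (b). Also $K|_Z$ is big, because $Z\not\subset\Supp E_0$. Hence $K_{W_0}=K_W|_{W_0}$ is big. Thus \emph{every moving subvariety is of general type}.

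\begin{lem}\label{count}
Let $Z$ be moving, of codimension $c\in\{1,2\}$, and let $t>0$ satisfy $3t^c(K^{3-c}\cdot Z)<K^3$. Then there is an effective $\bQ$-divisor $D\sim_{\bQ}K$ with $\mult_ZD>t$.
\end{lem}

\begin{proof}
Choose a rational number $s>t$ satisfying the same inequality, and let $k$ be large and divisible. Let $I$ be the ideal of $W_0$ in \eqref{family}. Since $W_0$ is a fiber of a smooth morphism, $I^j/I^{j+1}$ is a trivial bundle on $W_0$, of rank $1$ if $c=1$ and of rank $j+1$ if $c=2$. So the requirement that $\psi^*\sigma$ vanish to order $ks$ along $W_0$ imposes at most
$$\binom{ks+c-1}{c}\,h^0(W_0,k\psi^*K|_{W_0})=\frac{s^c(K^{3-c}\cdot Z)}{2}\,k^3+O(k^2)$$
linear conditions on $\sigma\in H^0(X,kK)$. This space has dimension $\frac16K^3k^3+O(k^2)$, so some $\sigma\neq0$ satisfies them. By (b), $\sigma$ vanishes to order at least $ks$ at the generic point of $Z$. Take $D=\frac1k\operatorname{div}(\sigma)$.
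\end{proof}

\subsection{The case of surfaces}
Define $\delta>0$ by
$$\delta^2=\min\{(K^2\cdot S)\mid S\text{ is a moving surface}\}.$$
The minimum exists, since these numbers are positive and have bounded denominators.

\begin{prop}\label{surfaces}
We have $\delta>12/13$.
\end{prop}

\begin{proof}
We may assume $\delta<1$. Take a moving surface $S$ with $(K^2\cdot S)=\delta^2$. Lemma \ref{count} gives an effective $D\sim_{\bQ}K$ with $\mult_SD>12$. Then $S$ has coefficient one in $\lambda D$ for some $\lambda<1/12$. Apply Theorem \ref{adj}(1) to $\Delta=\lambda D$. Since $K$ is nef and $T$ is of general type,
$$(1+\lambda)^2\delta^2=\Vol(K_T+\Gamma)\geq\Vol(K_T)\geq1.$$
Hence $\delta\geq 1/(1+\lambda)>12/13$.
\end{proof}

\subsection{The case of curves}
The next proposition is the main step.

\begin{prop}\label{curves}
Every moving curve $C$ satisfies $(K\cdot C)\geq\min\{\delta,6/5\}$.
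\end{prop}

\begin{proof}
Assume $(K\cdot C)<6/5$. Since $3\cdot3^2\cdot\frac65<36$, Lemma \ref{count} gives an effective $D\sim_{\bQ}K$ with $\mult_CD>3$. Let $\lambda$ be the log canonical threshold of $D$ at the generic point of $C$, where $X$ is nonsingular, and put $\Delta=\lambda D$. The blow-up of $C$ gives a divisor of discrepancy $1-\mult_C\Delta$. So $\mult_C\Delta\leq2$ and $\lambda<2/3$. Therefore
\begin{equation}\label{lessthan2}
((K+\Delta)\cdot C)=(1+\lambda)(K\cdot C)<\frac53\cdot\frac65=2.
\end{equation}

Since $g(C)\geq2$, Theorem \ref{adj}(2) shows that $C$ is not an lc center of $(X,\Delta)$. By the choice of $\lambda$, some lc center contains $C$. It must be a surface $S$ with coefficient one in $\Delta$, and $S$ is moving. Moreover $\mult_C\Delta<2$, again because $C$ is not an lc center. Hence $\mult_CS=1$, that is, $S$ is nonsingular at the generic point of $C$.

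Take $\tau$, $T$ and $\Gamma$ as in Theorem \ref{adj}(1). The strict transform $C'\subset T$ of $C$ maps birationally onto $C$, and its coefficient $\gamma$ in $\Gamma$ is at most one. By \eqref{lessthan2},
\begin{align*}
2>((K_T+\Gamma)\cdot C')&\geq((K_T+\gamma C')\cdot C')\\
&=2p_a(C')-2-(1-\gamma)C'^2\ \geq\ 2-(1-\gamma)C'^2.
\end{align*}
So the integer $C'^2$ is positive. The Hodge index theorem on $T$ now gives
$$(K\cdot C)^2=(\tau^*K\cdot C')^2\geq(\tau^*K)^2\,C'^2\geq(K^2\cdot S)\geq\delta^2,$$
as required.
\end{proof}

\section{The birationality of $\varphi_{m,X}$}\label{bir}

For a projective resolution $\pi:Y\to X$, we write
$$P=\pi^*K\quad\text{and}\quad\Lambda_Y=\pi^{-1}(\Lambda)\cup\Exc(\pi).$$
The set $\Lambda_Y$ is a countable union of proper closed subsets. A curve $C$ or a surface $S$ of $Y$ that is not contained in $\Lambda_Y$ maps birationally onto a moving subvariety. By Proposition \ref{curves} and the definition of $\delta$, it satisfies
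\begin{equation}\label{upstairs}
(P\cdot C)\geq\min\{\delta,6/5\},\quad\text{respectively}\quad(P^2\cdot S)\geq\delta^2.
\end{equation}
We choose $K_Y$ with $\pi_*K_Y=K$. If $E$ is an effective $\bQ$-divisor on $Y$, then the pushforward of $K_Y+\roundup{(m-1)P-E}$ is at most $mK$. Hence, inside the function field,
\begin{equation}\label{inclusion}
H^0(Y,K_Y+\roundup{(m-1)P-E})\subseteq H^0(X,mK).
\end{equation}

\subsection{The case with $\delta^2\geq6$}

\begin{prop}\label{large}
If $\delta^2\geq6$, then $\varphi_{m,X}$ is birational for all $m\geq5$.
\end{prop}

\begin{proof}
Choose $\pi$ so that $P$ has simple normal crossing support, and put $L=(m-1)P$. By \eqref{upstairs}, the degree conditions of Theorem \ref{AS} hold at any two distinct points outside $\Lambda_Y$ with
$$c_1=4\cdot\frac65,\qquad c_2=4\sqrt6,\qquad c_3=4\sqrt[3]{36}.$$
For these values,
$$\frac{2}{c_1}+\frac{2\sqrt2}{c_2}+\frac{3\sqrt[3]2}{c_3}
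=\frac14\left(\frac53+\sqrt{\frac43}+\sqrt[3]{\frac32}\right)
<\frac14\left(\frac53+\frac76+\frac76\right)=1.$$
So $|K_Y+\roundup{L}|$ gives a birational map, and so does $|mK|$ by \eqref{inclusion}.
\end{proof}

\subsection{The case with $\delta^2<6$}
We first show that a surface of least degree moves in a fibration.

\begin{lem}\label{fibration}
If $\delta^2<6$, then there are a projective resolution $\pi:Y\to X$ and a morphism $f$ from $Y$ onto a nonsingular projective curve whose general fiber $F$ is irreducible and satisfies $(P^2\cdot F)=\delta^2$.
\end{lem}

\begin{proof}
Take the family \eqref{family} of a moving surface $S$ with $(K^2\cdot S)=\delta^2$. It suffices to show that the generically finite morphism $\psi$ is birational. Indeed, we can then take for $Y$ a nonsingular projective compactification of $W$ to which $\psi$ and $h$ extend, after completing the curve $B$.

Suppose $\deg\psi\geq2$. By (a), the map $(\psi,h):W\to X\times B$ is birational onto its image. So the preimages of a very general point $x\in X\setminus\Lambda$ lie on different fibers of $h$, and $x$ lies on two distinct surfaces $S_1,S_2$ of the family. As $X$ is nonsingular at $x$, the effective cycle $S_1\cdot S_2$ contains a curve $C$ through $x$ with coefficient at least one. This curve is moving.

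The $\bQ$-Cartier divisors $S_1$ and $S_2$ are algebraically equivalent to $S$. Proposition \ref{curves}, the nefness of $K$ and the Hodge index theorem give
$$\min\{\delta,6/5\}\leq(K\cdot C)\leq(K\cdot S_1\cdot S_2)=(K\cdot S^2)\leq\frac{(K^2\cdot S)^2}{K^3}\leq\frac{\delta^4}{36}.$$
This is impossible, because $\delta^2<6$ implies both $\delta^4/36<1$ and $\delta^4/36<\delta$.
\end{proof}

\begin{prop}\label{small}
If $\delta^2<6$, then $\varphi_{m,X}$ is birational for all $m\geq5$.
\end{prop}

\begin{proof}
Put $\lambda=1$ if $\delta\geq6/5$, and $\lambda=1/4$ if $\delta<6/5$. In both cases
\begin{equation}\label{lambda}
6\delta^2<36\lambda\quad\text{and}\quad(4-\lambda)\min\{\delta,6/5\}>2+\sqrt2.
\end{equation}
Indeed, the left side of the second inequality is $18/5$ in the first case. In the second case it exceeds $\frac{15}{4}\cdot\frac{12}{13}=\frac{45}{13}>3.46$ by Proposition \ref{surfaces}.

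Take $Y$ and $f$ from Lemma \ref{fibration}. A fiber $F$ is nef, so $\lambda P-2F$ is big by Siu's criterion and the first inequality of \eqref{lambda}. Write $\lambda P\equiv2F+E$ with $E$ an effective $\bQ$-divisor. After pulling back to a higher model, we may assume that
$$M=(m-1)P-E$$
has simple normal crossing support. Call a fiber of $f$ \emph{good} if it is nonsingular and irreducible, is not contained in $\Supp M$, and has simple normal crossings with $\Supp M$. All but finitely many fibers are good.

For distinct good fibers $F_1$ and $F_2$, the divisor $M-F_1-F_2\equiv(m-1-\lambda)P$ is nef and big. By Kawamata--Viehweg vanishing, the restriction map
\begin{equation}\label{restriction}
H^0(Y,K_Y+\roundup{M})\longrightarrow\bigoplus_{i=1}^2H^0(F_i,K_{F_i}+\roundup{M|_{F_i}})
\end{equation}
is surjective.

On a good fiber $F$, the divisor $Q=M|_F\equiv(m-1-\lambda)P|_F$ is nef. By \eqref{upstairs} and \eqref{lambda},
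$$Q^2\geq(4-\lambda)^2\delta^2>(2+\sqrt2)^2\quad\text{and}\quad(Q\cdot C)>2+\sqrt2$$
for every curve $C\subset F$ not contained in $\Lambda_Y$. By Theorem \ref{masek}, $|K_F+\roundup{Q}|$ separates any two distinct points of $F$ outside $\Lambda_Y\cup\Supp M$. In particular, no such point is a base point.

Now take two distinct points outside $\Lambda_Y\cup\Supp M$ which lie on good fibers. Whether the two fibers coincide or not, the surjectivity of \eqref{restriction} shows that $|K_Y+\roundup{M}|$ separates the points. So this system gives a birational map, and so does $|mK|$ by \eqref{inclusion}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{final}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Proposition \ref{large} if $\delta^2\geq6$, and Proposition \ref{small} if $\delta^2<6$.
\end{proof}

Since $\Vol(X)=K_X^3$ for a minimal $3$-fold, this contains \cite[Theorem 1.2]{CD25}. A familiar example shows that the range $m\geq5$ cannot be enlarged, and that equality occurs in Proposition \ref{curves}.

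\begin{exmp}
Let $S$ be a minimal surface of general type with $K_S^2=1$ and $p_g(S)=2$, and let $B$ be a nonsingular projective curve of genus $b\geq7$. Then $X=S\times B$ has $K_X^3=6(b-1)\geq36$. The map $\varphi_{4,X}$ is not birational, since $\varphi_{4,S}$ is not \cite{Bombieri73}. Here $\delta=1$, and the canonical curves of the fibers of $X\to B$ have canonical degree $1$.
\end{exmp}

We do not claim that $36$ is optimal. When $p_g(X)=2$, Chen--Ding \cite[Section 5]{CD25} obtain the birationality of $\varphi_5$ from $K_X^3>12$. This suggests the following question.

\begin{op}
Does Theorem \ref{mainthm} hold for all minimal projective $3$-folds with $K_X^3>12$?
\end{op}

\begin{thebibliography}{99}

\bibitem{AS95} U.~Angehrn, Y.-T.~Siu, {\it Effective freeness and point separation for adjoint bundles}, Invent. Math. {\bf 122} (1995), 291--308.

\bibitem{Bombieri73} E.~Bombieri, {\it Canonical models of surfaces of general type}, Publ. Math. IHES {\bf 42} (1973), 171--219.

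\bibitem{CCZ07} J.~A.~Chen, M.~Chen, D.-Q.~Zhang, {\it The 5-canonical system on 3-folds of general type}, J. Reine Angew. Math. {\bf 603} (2007), 165--181.

\bibitem{CCCJ} J.-J.~Chen, J.~A.~Chen, M.~Chen, Z.~Jiang, {\it On quint-canonical birationality of irregular threefolds}, Proc. London Math. Soc. {\bf 122} (2021), 234--258.

\bibitem{Chen12} M.~Chen, {\it On an efficient induction step with $\mathrm{Nklt}(X,D)$ -- notes to Todorov}, Comm. Anal. Geom. {\bf 20} (2012), 765--779.

\bibitem{Chen14} M.~Chen, {\it Some birationality criteria on 3-folds with $p_g>1$}, Sci. China Math. {\bf 57} (2014), 2215--2234.

\bibitem{CD25} M.~Chen, S.~Ding, {\it On minimal 3-folds with $K^3\geq86$}, Preprint, arXiv:2510.04029.

\bibitem{CJ22} M.~Chen, Z.~Jiang, {\it On projective varieties of general type with many global $k$-forms}, Preprint, arXiv:2211.00926.

\bibitem{DiBiagio12} L.~Di~Biagio, {\it Pluricanonical systems for 3-folds and 4-folds of general type}, Math. Proc. Cambridge Philos. Soc. {\bf 152} (2012), 9--34.

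\bibitem{FH23} O.~Fujino, K.~Hashizume, {\it Adjunction and inversion of adjunction}, Nagoya Math. J. {\bf 249} (2023), 119--147; arXiv:2105.14531.

\bibitem{HM06} C.~D.~Hacon, J.~McKernan, {\it Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. {\bf 166} (2006), 1--25.

\bibitem{Kawamata97} Y.~Kawamata, {\it Subadjunction of log canonical divisors for a subvariety of codimension 2}, In: Birational algebraic geometry (Baltimore, 1996), Contemp. Math. {\bf 207}, Amer. Math. Soc., 1997, 79--88.

\bibitem{Kollar97} J.~Koll\'ar, {\it Singularities of pairs}, In: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem{Kollar13} J.~Koll\'ar, {\it Singularities of the Minimal Model Program}, Cambridge Tracts in Math. {\bf 200}, Cambridge University Press, 2013.

\bibitem{Langer01} A.~Langer, {\it Adjoint linear systems on normal log surfaces}, Compos. Math. {\bf 129} (2001), 47--66.

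\bibitem{La} R.~Lazarsfeld, {\it Positivity in Algebraic Geometry I}, Springer-Verlag, Berlin, 2004.

\bibitem{Masek99} V.~Ma\c{s}ek, {\it Very ampleness of adjoint linear systems on smooth surfaces with boundary}, Nagoya Math. J. {\bf 153} (1999), 1--29; numbering as in arXiv:alg-geom/9709020.

\bibitem{McKernan02} J.~McKernan, {\it Boundedness of log terminal Fano pairs of bounded index}, Preprint, arXiv:math/0205214.

\bibitem{Nakamaye} M.~Nakamaye, {\it Seshadri constants at very general points}, Trans. Amer. Math. Soc. {\bf 357} (2005), 3285--3297.

\bibitem{Takayama06} S.~Takayama, {\it Pluricanonical systems on algebraic varieties of general type}, Invent. Math. {\bf 165} (2006), 551--587.

\bibitem{Todorov} G.~T.~Todorov, {\it Pluricanonical maps for threefolds of general type}, Ann. Inst. Fourier (Grenoble) {\bf 57} (2007), 1315--1330.

\bibitem{Tsuji06} H.~Tsuji, {\it Pluricanonical systems of projective varieties of general type. I}, Osaka J. Math. {\bf 43} (2006), 967--995.

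\end{thebibliography}
\end{document}
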